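\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\RR{\mathcal R}
\def\NN{\mathcal N}
\def\SS{\mathcal S}

\title{A short proof of the growth of Sobolev norms\\ for the quintic NLS on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Haus and Procesi that solutions of the defocusing quintic NLS on $\T^2$ can start arbitrarily small in $H^s$, $s>1$, and become arbitrarily large. Two Fourier modes with tuned amplitudes drive an explicit chain of three-wave interactions, and a virial identity shows that mass travels along the chain. No shadowing of heteroclinic orbits is needed, and the set of frequencies does not have to be closed under resonances.
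\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
-i\partial_tu+\Delta u=|u|^4u\,,\qquad x\in\T^2=\R^2/(2\pi\Z)^2\,.
\end{equation}
Every datum in $C^\infty(\T^2)$ gives rise to a unique solution in $C^\infty(\R\times\T^2)$, see \cite{Bou93,BGT}. This is the only result on \eqref{nls} that we use without proof. Conservation of mass and energy keeps the $H^1$ norm bounded, but it does not control the norms
$$
\|u\|_{H^s}^2=\sum_{v\in\Z^2}(1+|v|^2)^s|\hat u_v|^2\,,\qquad s>1\,.
$$
Our purpose is to give a short proof of the following result of Haus and Procesi \cite{HP}.

\begin{theorem}\label{main}
For all $s>1$ and all $K,\delta>0$, equation \eqref{nls} has a global smooth solution $u$ such that, for some $T>0$,
$$
\|u(0)\|_{H^s}\le\delta\qquad\text{and}\qquad\|u(T)\|_{H^s}\ge K\,.
$$
\end{theorem}

\subsection{Some literature}

The cubic version of Theorem \ref{main} is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. They arrange resonant rectangles in generations and shadow a sequence of heteroclinic orbits of the resulting finite dimensional system. Guardia and Kaloshin \cite{GK} added estimates on the time. The method was carried to the quintic equation in \cite{HP}, and to analytic nonlinearities by Guardia, Haus and Procesi \cite{GHP}. It is also the basis of the recent papers \cite{BGL,CGIS}. We take from \cite{CKSTT,HP} the passage from the resonant system to the NLS, by scaling and approximation in $\ell^1$.

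The closest mechanism to ours is that of Chen \cite{Chen}, who constructs solutions of the cubic NLS whose $H^s$ norm tends to infinity. Chen tunes the actions of a one dimensional finite-gap solution so that one of its harmonics couples the legs of a right triangle of frequencies to the hypotenuse, and arranges such triangles in a binary tree. Thus the principle of three-wave interactions driven by a tuned background is already in \cite{Chen}. Chains of frequencies with orthogonal increments were used by Chabert \cite{Cha} for the linear Schr\"odinger equation with a time dependent potential. Maspero and Murgante \cite{MM} combine two large modes with a positive commutator estimate to obtain growth for a fractional quasilinear NLS on the circle; our virial identity plays a similar role.

The ingredients contributed here are the two-mode tuning \eqref{tuning}, the identity \eqref{virial} for the nonlinear chain, and the explicit frequencies \eqref{explicit}.

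\subsection{Informal description of the proof}

Write $u=\sum_{v\in\Z^2}a_v(t)e^{iv\cdot x+i|v|^2t}$. Then \eqref{nls} reads $-i\dot a=\NN_t(a)$, where
\begin{equation}\label{fourier}
\NN_t(a)_{v_6}=\sum_{v_1+v_2+v_3=v_4+v_5+v_6}a_{v_1}a_{v_2}a_{v_3}\bar a_{v_4}\bar a_{v_5}e^{i\Omega t}
\end{equation}
and $\Omega=|v_1|^2+|v_2|^2+|v_3|^2-|v_4|^2-|v_5|^2-|v_6|^2$. A sextuple $(v_1,v_2,v_3;v_4,v_5,v_6)$ which occurs in \eqref{fourier} and has $\Omega=0$ is a \emph{resonance}, and its two triples are its \emph{sides}. Let $\RR$ be the part of $\NN_t$ given by the resonances. The \emph{resonant system} is
\begin{equation}\label{res}
-i\dot\beta=\RR(\beta)\,.
\end{equation}
It makes sense with $\Z^2$ replaced by any lattice in $\R^2$. A solution remains a solution if we dilate its frequencies, or extend it by zero to a larger lattice.

Throughout, $\|\cdot\|$ is the $\ell^1$ norm. Any subsum of \eqref{fourier}, regarded as a function of five separate sequences, has $\ell^1$ norm at most the product of their $\ell^1$ norms. We use this bound without further mention; it is uniform in the lattice. In particular \eqref{res} is an ODE in $\ell^1$, whose solutions continue as long as they are bounded.

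By scaling, it will suffice to find solutions of \eqref{res} whose homogeneous $H^s$ norm grows by a large factor. Consider frequencies
$$
k_j=k_{j-1}+p_j\,,\qquad p_j\perp k_{j-1}\,,\qquad |k_0|,|p_j|\sim1\,,\qquad j=1,\dots,n\,,
$$
so that $|k_j|^2\sim j$. Put unit mass on $k_0$ and on each $p_j$. The squared $H^s$ norm is then of order $n$. If the interactions $k_{j-1}+p_j\to k_j$ carry a fixed fraction of the mass of $k_0$ to indices $j\sim n$, the squared norm becomes of order $n^s\gg n$.

To produce these interactions we add a \emph{background}: two modes of much larger amplitude, at frequencies $\pm\xi$ so close to zero that they contribute little to the homogeneous norm. After a small correction of the chain, $(k_{j-1},p_j,\xi;k_j,-\xi,-\xi)$ is a resonance. For one ratio of the two background amplitudes, the nonlinear phase rotations in this resonance cancel. The chain then obeys a quadratic system, the toy model, up to a small error.

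\subsection{Comparison with the earlier proofs}

The proofs of Theorem \ref{main} known to us, those in \cite{HP,GHP}, have two long parts. The first constructs, by a genericity argument, a set of frequencies closed under resonances, and classifies the resonances it contains. Here all terms of degree three or more in the chain are errors. So only \emph{pairs} of chain frequencies have to be examined, and an explicit set works. The second part shadows a non-transversal heteroclinic chain, which in \cite{HP} rests on the analysis in Section 3 of \cite{CKSTT}. Here the datum is explicit, and we differentiate the mean position of the mass twice. The price is one additional Gronwall estimate, Proposition \ref{persist}.

Our coupling contains three background factors, so the argument as it stands does not apply to the cubic NLS.

\subsection{Plan of the paper}

In Section \ref{toy} we take a suitable set $\SS$ of frequencies as given, derive and study the toy model, and show that it approximates \eqref{res}. Section \ref{set} exhibits $\SS$. Section \ref{end} proves Theorem \ref{main} by means of a standard approximation lemma, whose proof is in the appendix.

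\section{The toy model}\label{toy}

Let $0<h\le1/2$ be rational and put $\xi=(h,0)$. Points of $\R^2$ other than $\pm\xi$ are called \emph{outer}.

\begin{definition}[Triad]
A triad of type $m\in\{\pm1,\pm3\}$ is a triple $(v,v';v'')$ of outer points, not necessarily distinct, with
\begin{equation}\label{triad}
v''=v+v'+m\xi\,,\qquad |v''|^2=|v|^2+|v'|^2-h^2\,.
\end{equation}
\end{definition}

\begin{definition}[Non-degenerate chain]\label{chain}
A set $\SS=\{k_0,\dots,k_n,p_1,\dots,p_n\}$ of $2n+1$ distinct points of $\Q\times(\Z\setminus\{0\})$ is a non-degenerate chain if:
\begin{enumerate}
\item $(k_{j-1},p_j;k_j)$ is a triad of type $3$ for $1\le j\le n$;
\item up to exchanging the first two entries, these are the only triads in which at least two of the three positions are occupied by points of $\SS$;
\item every point of $\SS$ has first coordinate larger than $2h$.
\end{enumerate}
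\end{definition}

Fix such a chain, and a positive integer $q$ such that the lattice $\Gamma=q^{-1}\Z\times\Z$ contains $\SS$ and $\xi$. We study \eqref{res} in $\ell^1(\Gamma)$. \emph{No constant in this section depends on $h$, on $q$, or on the positions of the points of $\SS$.}

\subsection{Expansion around two modes}

Write $\beta=(A_+,A_-,w)$, where $A_\pm=\beta_{\pm\xi}$ and $w$ is the restriction of $\beta$ to the outer points. With $I_\pm=|A_\pm|^2$, set
$$
\omega_\pm=I_\pm^2+6I_+I_-+3I_\mp^2\,,\qquad
\lambda=3(I_+^2+4I_+I_-+I_-^2)\,,\qquad
g=6A_+\bar A_-^2\,.
$$
In all formulas below, terms with an index out of range are zero.

\begin{lemma}\label{expand}
On bounded subsets of $\ell^1(\Gamma)$, system \eqref{res} has the form
\begin{align}
-i\dot A_\pm&=\omega_\pm A_\pm+P_\pm(A,w)+O(\|w\|^3)\,,\label{eqA}\\
-i\dot w&=\lambda w+L(A)w+Q(A,w)+O(\|w\|^3)\,,\label{eqw}
\end{align}
where $P_\pm$ and $Q$ collect the terms of degree two in $(w,\bar w)$. Moreover:
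\begin{itemize}
\item[(i)] $L(A)$ is complex linear and Hermitian, and couples each point only to its mirror image in the vertical axis.
\item[(ii)] If $w$ is supported in $\SS$, then $L(A)w=0$, $P_\pm(A,w)$ is a real multiple of $A_\pm$, and $Q(A,w)$ is supported in $\SS$, with
\begin{equation}\label{Q}
Q_{k_j}=g\,w_{p_j}w_{k_{j-1}}+\bar g\,\bar w_{p_{j+1}}w_{k_{j+1}}\,,\qquad
Q_{p_j}=\bar g\,\bar w_{k_{j-1}}w_{k_j}\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $V(\theta)=A_+e^{i\theta}+A_-e^{-i\theta}$, and let $[F]_m$ be the $m$-th Fourier coefficient of $F(\theta)$. We sort resonances by the number $\nu$ of their outer entries. A resonance gives terms of degree $\nu$ in $w$ in \eqref{eqA}, and of degree $\nu-1$ in \eqref{eqw}.

\emph{Case $\nu=0$.} The condition $\Omega=0$ is automatic, and we get $[|V|^4V]_{\pm1}=\omega_\pm A_\pm$.

\emph{Case $\nu=1$.} The outer entry would be a multiple of $\xi$ of length $h$, which is impossible.

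\emph{Case $\nu=2$.} Call the outer entries $v,v'$. Suppose they are on the same side. Then $|v|^2+|v'|^2=2h^2<1$, so their second coordinates, being integers, vanish. Also $v+v'\in2\Z\xi$ and $|v+v'|^2+|v-v'|^2=4h^2$, so $v'=\pm v$. Hence $|v|=h$ and $v=\pm\xi$, a contradiction.

So they are on opposite sides, $|v|=|v'|$, and $v-v'=m\xi$ with $m\in\{0,\pm2,\pm4\}$. The resulting term in the equation for $w_v$ is $3[|V|^4]_m w_{v'}$. For $m=0$ this is $\lambda w_v$. The terms with $m\neq0$ define $L(A)$, which is Hermitian because $|V|^4$ is real. In these terms $v$ and $v'$ are mirror images with first coordinates $\pm mh/2$, so neither is in $\SS$. This proves (i). If $w$ is supported in $\SS$, it follows that $L(A)w=0$ and that only $v=v'$ contributes to $P_\pm$. Therefore
$$
P_\pm=6[|V|^2V]_{\pm1}\sum_v|w_v|^2=6(I_\pm+2I_\mp)A_\pm\sum_v|w_v|^2\,.
$$

\emph{Case $\nu=3$.} These resonances give $Q$. If $w$ is supported in $\SS$, only those with at least two entries in $\SS$ contribute. The outer entries are not all on one side, since their squared lengths would add up to $3h^2<1$. Up to reordering each side and exchanging the sides, the resonance is thus $(v,v',\sigma_1\xi;v'',\sigma_2\xi,\sigma_3\xi)$ with $\sigma_i=\pm1$. Then $(v,v';v'')$ is a triad of type $\sigma_1-\sigma_2-\sigma_3$. By Definition \ref{chain} the resonance is
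$$
(k_{j-1},p_j,\xi;\,k_j,-\xi,-\xi)\,.
$$
Each choice of the output $v_6$ among $k_{j-1},p_j,k_j$ leaves six orderings of the other entries. This gives \eqref{Q}.

All remaining terms have degree at least three in $w$.
\end{proof}

To leading order, $A_\pm$ rotates with frequency $\omega_\pm$ and the chain with frequency $\lambda$. The terms \eqref{Q} stay in phase with the chain when
\begin{equation}\label{tuning}
\lambda+\omega_+-2\omega_-=-2\,(I_+^2-3I_+I_--2I_-^2)
\end{equation}
vanishes. We therefore define two absolute constants $r_\pm>0$ by
$$
r_+^2/r_-^2=\tfrac12(3+\sqrt{17})\,,\qquad 6r_+r_-^2=1\,.
$$
The values $\lambda^0,\omega^0_\pm$ of $\lambda,\omega_\pm$ at $I_\pm=r_\pm^2$ satisfy $\omega_+^0-2\omega_-^0=-\lambda^0$.

Substituting $g=1$, $w_{k_j}=b_j$, $w_{p_j}=-ic_j$ in $-iw'=Q$, with $b_j,c_j$ real, we obtain the \emph{toy model}
\begin{equation}\label{model}
\begin{aligned}
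b_j'&=c_jb_{j-1}-c_{j+1}b_{j+1}&&(0\le j\le n)\,,\\
c_j'&=-b_{j-1}b_j&&(1\le j\le n)\,.
\end{aligned}
\end{equation}
A prime denotes the derivative in its time variable $\tau$. We use only the solution with
\begin{equation}\label{datum}
b_0(0)=1\,,\qquad b_j(0)=0\,,\quad c_j(0)=1\qquad(1\le j\le n)\,.
\end{equation}

\subsection{Transport along the chain}

\begin{proposition}\label{transport}
The solution of \eqref{model}, \eqref{datum} is global, with $|b_j|,|c_j|\le1$. If $n\ge12$, $T_0=n/6$ and $s\geq1$, then
$$
\sum_{j=0}^n j^s\,b_j(T_0)^2\ge(n/120)^s\,.
$$
\end{proposition}

\begin{proof}
Differentiation and \eqref{datum} give the usual Manley--Rowe relations of three-wave systems:
\begin{equation}\label{MR}
\sum_{i=0}^nb_i^2=1\,,\qquad c_j^2=\sum_{i<j}b_i^2\qquad(1\le j\le n)\,.
\end{equation}
They imply the first assertion. Consider the mean position
$$
X=\sum_{j=0}^njb_j^2=\sum_{j=1}^n(1-c_j^2)\,,\qquad X'=2\sum_{j=1}^nc_jb_{j-1}b_j\,.
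$$
Differentiating again,
\begin{align*}
\tfrac12X''={}&-\sum_{j=1}^nb_{j-1}^2b_j^2+\sum_{j=1}^nc_j^2(b_{j-1}^2-b_j^2)\\
&+\sum_{j=1}^n(c_{j-1}c_jb_{j-2}b_j-c_jc_{j+1}b_{j-1}b_{j+1})\,.
\end{align*}
The last sum telescopes to zero. By \eqref{MR}, the second equals $\sum_{i=0}^n b_i^2(b_i^2-b_n^2)=\sum_{i=0}^n b_i^4-b_n^2$. We obtain the virial identity
\begin{equation}\label{virial}
X''=b_0^4+b_n^4+\sum_{j=1}^n(b_j^2-b_{j-1}^2)^2-2b_n^2\,.
\end{equation}

The only negative term comes from the far end of the chain. Since $|b_j'|\le|b_{j-1}|+|b_{j+1}|$, Gronwall's inequality gives $\sum_j2^j|b_j(\tau)|\le e^{3\tau}$ for $\tau\ge0$. Hence
$$
\int_0^{T_0}2b_n^2\,d\tau\le\frac13\Big(\frac e4\Big)^n\le\frac1{10}\,.
$$
On the other hand $b_0\ge1-\tau$, so $\int_0^1b_0^4\,d\tau\ge1/5$. As $X'(0)=0$, identity \eqref{virial} yields $X'\ge1/10$ on $[1,T_0]$. Since $X(1)\ge0$, we get $X(T_0)\ge(T_0-1)/10\ge n/120$. Jensen's inequality for the weights $b_j^2$ finishes the proof.
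\end{proof}

\subsection{Persistence in the resonant system}

Let $Z(\tau)$ be the sequence supported in $\SS$ with $Z_{k_j}=b_j$ and $Z_{p_j}=-ic_j$.

\begin{proposition}\label{persist}
There are $C_n,\eta_n>0$, depending only on $n$, with the following property. For $0<\eta\le\eta_n$, the solution of \eqref{res} with $A_\pm(0)=r_\pm$ and $w(0)=\eta Z(0)$ exists for $0\le t\le T_0/\eta$, and on this interval
$$
\|w(t)-\eta e^{i\lambda^0t}Z(\eta t)\|\le C_n\eta^2\,.
$$
\end{proposition}

\begin{proof}
Let $\eta\le1$ and $\tau=\eta t$. Define real functions $\phi_\pm(\tau),\rho_\pm(\tau)$ and a sequence $z(\tau)$, all vanishing at $\tau=0$, by
$$
A_\pm=r_\pm\exp(i\omega_\pm^0t+i\phi_\pm+\eta\rho_\pm)\,,\qquad w=\eta e^{i\lambda^0t}(Z+z)\,.
$$
Put $E=|\phi_+|+|\phi_-|+|\rho_+|+|\rho_-|+\|z\|$. We work on an initial subinterval of $[0,T_0]$ on which the solution exists and $E\le1$. There $|A_\pm|$ is bounded above and away from zero, and $\|w\|\le(2n+2)\eta$. All implicit constants below depend only on $n$. We have
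$$
\omega_\pm-\omega_\pm^0=O(\eta E)\,,\qquad\lambda-\lambda^0=O(\eta E)\,,\qquad g=e^{-i\lambda^0t}(1+O(E))\,,
$$
the last by the choice of $r_\pm$. Replacing $w$ by $\eta e^{i\lambda^0t}Z$ changes $P_\pm$ and $Q$ by $O(\eta^2E)$. So Lemma \ref{expand}(ii) and \eqref{model} give
$$
\frac{P_\pm}{A_\pm}=O(\eta^2)\,,\qquad
\operatorname{Im}\frac{P_\pm}{A_\pm}=O(\eta^2E)\,,\qquad
iQ=\eta^2e^{i\lambda^0t}(Z'+O(E))\,.
$$
Dividing \eqref{eqA} by $A_\pm$, we find
$$
\eta\phi_\pm'-i\eta^2\rho_\pm'=\omega_\pm-\omega_\pm^0+P_\pm/A_\pm+O(\eta^3)\,.
$$
Take real and imaginary parts here, and use $L(A)Z=0$ in \eqref{eqw}. The result is
$$
\phi_\pm'=O(E+\eta)\,,\qquad\rho_\pm'=O(E+\eta)\,,\qquad z'=i\eta^{-1}L(A)z+O(E+\eta)\,.
$$
By Lemma \ref{expand}(i), the propagator of the time dependent linear equation $z'=i\eta^{-1}L(A)z$ is a direct sum of unitary matrices of size at most two. Its norm on $\ell^1$ is therefore at most $\sqrt2$. Duhamel's formula now gives
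$$
E(\tau)\le C\int_0^\tau(E(\sigma)+\eta)\,d\sigma\,,\qquad C=C(n)\,,
$$
so $E\le C_n\eta$ with $C_n=e^{CT_0}$. For $\eta\le\eta_n:=1/(2C_n)$ this improves $E\le1$ to $E\le1/2$. By continuity, the solution and the estimate extend to $\tau=T_0$.
\end{proof}

\section{Construction of the set $\SS$}\label{set}

For $h\ge0$ and $\xi=(h,0)$, let $\SS(h)=\{k_0,\dots,k_n,p_1,\dots,p_n\}$ be given by
\begin{equation}\label{explicit}
\begin{gathered}
x_0=3\,,\qquad x_j=x_{j-1}+\frac{2+4h^2}{x_{j-1}+3h}\,,\\
k_j=(x_j,(-1)^j)\,,\qquad p_j=k_j-k_{j-1}-3\xi\,.
\end{gathered}
\end{equation}

\begin{proposition}\label{exists}
Fix $n$. For every sufficiently small rational $h>0$, the set $\SS(h)$ is a non-degenerate chain, and
$$
|k_0|\le4\,,\qquad|p_j|\le4\,,\qquad|k_j|^2\ge j\qquad(1\le j\le n)\,.
$$
\end{proposition}

We first list the right angles in the limiting set $\SS(0)$. In this set
$$
x_{j+1}=x_j+2/x_j\,,\qquad p_{j+1}=(2/x_j,-2(-1)^j)\perp k_j\,.
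$$
Since $x_j$ increases strictly, the $2n+1$ points are distinct. Their first coordinates are positive, and $|p_i|<3<|k_j|$ for all $i,j$.

\begin{lemma}\label{angles}
Let $v,v'\in\SS(0)$.
\begin{itemize}
\item[(a)] If $v\perp v'$, then $\{v,v'\}=\{k_{j-1},p_j\}$ for some $j$.
\item[(b)] If $v'\ne v$ and $v'-v\perp v$, then $v'=k_j$ and $v\in\{k_{j-1},p_j\}$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $k_i\cdot k_j\ge8$, so no two $k$'s are orthogonal. Since $p_{j+1}\perp k_j$, no two $p$'s are orthogonal either. If $k_i\perp p_{j+1}$, then $k_i$ is parallel to $k_j$, and comparing slopes gives $i=j$.

(b) Suppose $v=k_j$. Since $|v'|>|v|$, we have $v'=k_i$ with $i>j$. Write $v'=k_j+\mu p_{j+1}$ with $\mu\neq0$. The second coordinate $(1-2\mu)(-1)^j$ is $\pm1$, so $\mu=1$ and $v'=k_{j+1}$.

Suppose $v=p_{j+1}$, and write $v'=p_{j+1}+\mu k_j$ with $\mu\ne0$. The second coordinate $(\mu-2)(-1)^j$ is $\pm1$ or $\pm2$, so $\mu\in\{1,3,4\}$. If $\mu=1$, then $v'=k_{j+1}$. If $\mu=4$, then $v'$ is some $p_i$ with first coordinate larger than $1$, which is impossible. If $\mu=3$, then $v'$ is some $k_i$, and $x_i=3x_j+2/x_j$.

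We exclude this last equation modulo $8$. By induction, each $x_j$ is a quotient of odd integers. Such a quotient $x$ has a residue modulo $8$, and $1/x\equiv x$. Thus $x_{j+1}\equiv3x_j$, so every $x_i$ is congruent to $1$ or $3$. But $3x_j+2/x_j\equiv5x_j$ is congruent to $5$ or $7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
The points \eqref{explicit} depend continuously on $h\ge0$, and lie in $\Q\times\{\pm1,\pm2\}$ for rational $h$. For small $h$ they are distinct, their first coordinates exceed $3h$, and $|k_0|,|p_j|\le4$. With $d=x_j-x_{j-1}$ we have $|p_j|^2=(d-3h)^2+4$, so
$$
|k_j|^2-|k_{j-1}|^2-|p_j|^2+h^2=2d(x_{j-1}+3h)-4-8h^2=0\,.
$$
Hence $(k_{j-1},p_j;k_j)$ is a triad of type $3$, and $|k_j|^2\ge|k_{j-1}|^2+1$. Only condition 2 of Definition \ref{chain} remains.

A candidate triad with two entries in $\SS(h)$ is specified by the positions and labels of those entries and by the type $m$. There are finitely many choices. For each of them, the first equation in \eqref{triad} determines the remaining entry. The quantity $|v''|^2-|v|^2-|v'|^2+h^2$ is then a continuous function of $h$, equal to $2v\cdot v'$ at $h=0$. So for small $h$ a candidate can be a triad only if $v\cdot v'=0$ at $h=0$. By Lemma \ref{angles}, up to exchanging $v$ and $v'$, two possibilities are left.
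\begin{itemize}
\item The specified entries are $v$ and $v''$, and they are equal. Then \eqref{triad} gives $v'=-m\xi$ and $|v'|=h$. So $v'$ is not outer, and this is not a triad.
\item The specified entries agree with the corresponding entries of some $(k_{j-1},p_j;k_j)$. Let $y\in\SS(h)$ be the third entry of that triad. By \eqref{triad}, the remaining entry of the candidate is $y\pm(m-3)\xi$ and has length $|y|$. Since $|m-3|\le6$ and the first coordinate of $y$ exceeds $3h$, this forces $m=3$. The candidate is then $(k_{j-1},p_j;k_j)$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

The following is a form of the approximation lemma of \cite{CKSTT,HP}. We prove it in Appendix \ref{app}.

\begin{lemma}\label{approx}
Let $\beta$ solve \eqref{res} in $\ell^1(\Z^2)$ on $[0,T_1]$, with $\|\beta(t)\|\le M$ and $\beta(0)$ finitely supported. Let $a(t)$ be the coefficients of the smooth solution of \eqref{nls} with $a(0)=\varepsilon\beta(0)$. There are $C,\varepsilon_0>0$, depending only on $M$ and $T_1$, such that
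$$
\|\varepsilon^{-1}a(\varepsilon^{-4}t)-\beta(t)\|\le C\varepsilon^4\qquad\text{for }0\le t\le T_1\,,\ 0<\varepsilon\le\varepsilon_0\,.
$$
\end{lemma}

Let $s>1$ and $K,\delta>0$, and put $\gamma=2^{-3/2}4^{-s}120^{-s/2}$. We choose three parameters, in this order:
\begin{itemize}
\item $n\ge12$ such that $2^{-s/2}\delta\gamma\,n^{(s-1)/2}\ge2K$;
\item $0<\eta\le\eta_n$ such that $C_n\eta\le\frac12\,120^{-s/2}$;
\item a rational $h>0$ so small that Proposition \ref{exists} applies and $h^{2s}(r_+^2+r_-^2)\le\eta^2$.
\end{itemize}
This order is allowed because $C_n$ and $\eta_n$ do not depend on $h$.

Take $\SS=\SS(h)$, and let $\beta$ be the solution of \eqref{res} on $\Gamma=q^{-1}\Z\times\Z$ given by Proposition \ref{persist}. It is defined up to $T_1=T_0/\eta$. Its datum is supported on $\pm\xi,k_0,p_1,\dots,p_n$, and
$$
D^2:=\sum_v|v|^{2s}|\beta_v(0)|^2\le\eta^2+16^s(n+1)\eta^2\le2\cdot16^s\,n\,\eta^2\,.
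$$
By Propositions \ref{transport} and \ref{persist} and the triangle inequality,
\begin{equation}\label{gain}
\begin{aligned}
\Big(\sum_{j=0}^nj^s|\beta_{k_j}(T_1)|^2\Big)^{1/2}
&\ge\eta\Big(\frac n{120}\Big)^{s/2}-n^{s/2}C_n\eta^2\\
&\ge\frac\eta2\Big(\frac n{120}\Big)^{s/2}\ge\gamma\,n^{(s-1)/2}D\,.
\end{aligned}
\end{equation}

Now let $R$ be a large multiple of $q$, so that $R\Gamma\subset\Z^2$. Let $u$ be the global smooth solution of \eqref{nls} with
$$
u(0,x)=\varepsilon\sum_v\beta_v(0)e^{iRv\cdot x}\,,\qquad\varepsilon=\frac{\delta}{2^{s/2}R^sD}\,.
$$
All frequencies of this trigonometric polynomial are non-zero integer vectors, so
$$
\|u(0)\|_{H^s}\le2^{s/2}\varepsilon R^sD=\delta\,.
$$
Dilate the frequencies of $\beta$ by $R$ and extend by zero. This gives a solution of \eqref{res} on $\Z^2$, whose $\ell^1$ norm and time interval do not depend on $R$. Since $\varepsilon\to0$ as $R\to\infty$, Lemma \ref{approx} shows that at time $T=\varepsilon^{-4}T_1$
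$$
\varepsilon^{-1}|\hat u_{Rk_j}(T)|\longrightarrow|\beta_{k_j}(T_1)|\qquad(0\le j\le n)\,.
$$
We keep only these $n+1$ modes in the Sobolev norm. From $|k_j|^2\ge j$, \eqref{gain} and $\varepsilon R^sD=2^{-s/2}\delta$ we get
$$
\liminf_{R\to\infty}\|u(T)\|_{H^s}\ge2^{-s/2}\delta\gamma\,n^{(s-1)/2}\ge2K\,.
$$
Thus $\|u(T)\|_{H^s}\ge K$ for large $R$, and Theorem \ref{main} is proved.\qed

\appendix
\section{Proof of Lemma \ref{approx}}\label{app}

The function $\alpha(t)=\varepsilon^{-1}a(\varepsilon^{-4}t)$ is continuous in $\ell^1$, because the solution of \eqref{nls} is smooth. It solves $-i\dot\alpha=\NN_{t/\varepsilon^4}(\alpha)$ with $\alpha(0)=\beta(0)$. Hence
$$
\alpha(t)-\beta(t)=i\int_0^t\big(\NN_{\sigma/\varepsilon^4}(\alpha)-\NN_{\sigma/\varepsilon^4}(\beta)\big)d\sigma
+i\int_0^t\big(\NN_{\sigma/\varepsilon^4}(\beta)-\RR(\beta)\big)d\sigma\,.
$$
Every monomial in the second integral carries a factor $e^{i\Omega\sigma/\varepsilon^4}$ with $\Omega$ a non-zero integer. Integrating by parts and using $\|\dot\beta\|\le M^5$, we bound the norm of this integral by $\varepsilon^4(2M^5+5T_1M^9)$. As long as $\|\alpha-\beta\|\le1$, the first integrand has norm at most $5(M+1)^4\|\alpha-\beta\|$. By Gronwall's inequality,
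$$
\|\alpha(t)-\beta(t)\|\le\varepsilon^4(2M^5+5T_1M^9)\,e^{5(M+1)^4T_1}\,.
$$
For small $\varepsilon$ the right side is less than $1$, so by continuity the estimate holds on all of $[0,T_1]$.\qed

\end{document}
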